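\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\par\medskip\noindent\refstepcounter{equation}%
{\bf (\theequation)}\label{#1}~~{\em #2}\par\medskip}

\begin{document}

\title{A short proof of the characterization of critical triangle-free plane graphs with a precolored $8$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Lidick\'y determined the triangle-free plane graphs that are critical for $3$-coloring
with respect to a precolored face of length $8$. We give a simpler proof of their theorem.
It rests on Euler's formula and Hall's theorem, and assumes no earlier result on coloring.
\end{abstract}

All graphs are finite and simple, and a \emph{coloring} is a proper vertex coloring by the elements of $\mathbb Z_3$.

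By a theorem of Gr\"otzsch~\cite{grotzsch}, every triangle-free planar graph has a coloring.
Inductive proofs of this theorem and of its generalizations lead to the question of which colorings of a short cycle
extend to the part of the graph drawn inside it. The answer is usually given in terms of minimal obstructions.
Let $C$ be a cycle in a graph $G\ne C$. Then $G$ is \emph{$C$-critical} if, whenever $C\subseteq H\subsetneq G$, some coloring
of $C$ extends to $H$ but not to $G$. If a coloring of $C$ does not extend to some graph, then a minimal subgraph that contains $C$ and
to which the coloring does not extend is $C$-critical.

Suppose that the outer face of a plane graph $G$ is bounded by a cycle $C$, its \emph{outer cycle}. The other faces, and the vertices and edges
not in $C$, are \emph{internal}. We use the same symbol for a face and for its boundary.
For a cycle $K$, let $G_K$ consist of $K$ and everything drawn inside it.
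The cycle $K$ is \emph{separating} if there are vertices both inside and outside it.
If $G$ is triangle-free and $|C|\ge 6$, then a cycle of length at most five is separating exactly when it is non-facial, because it has no chord.
The following facts are standard; see~\cite{dkt1}.

\begin{lemma}\label{lem-basic}
Let $G$ be a $C$-critical plane graph with outer cycle $C$. Then all internal vertices have degree at least three,
and $G_K$ is $K$-critical for every non-facial cycle $K$.
\end{lemma}
\begin{proof}
If $v$ had degree at most two, every coloring of $G-v$ would extend to $G$.
Given $K\subseteq H\subsetneq G_K$, replace $G_K$ by $H$ in $G$. The resulting graph has a coloring whose restriction to $C$ does not extend to $G$.
Its restriction to $K$ extends to $H$ but not to $G_K$.
\end{proof}

Thomassen~\cite{thomassen} proved that an $8$-cycle with a chord is the only critical plane graph of girth at least five whose outer cycle has length at most $8$.
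Among triangle-free graphs, none is critical for an outer cycle of length at most five~\cite{aksenov}.
Length $6$ was settled by Gimbel and Thomassen~\cite{gimbel}, length $7$ by Aksenov, Borodin and Glebov~\cite{abg}, and length $8$ by the next theorem.
In it, $S(G)$ is the multiset of the lengths of those internal faces that are longer than four.

\begin{theorem}[Dvo\v{r}\'ak and Lidick\'y~\cite{dl}]\label{thm-main}
A connected triangle-free plane graph $G$ with an outer cycle $C$ of length $8$ is $C$-critical if and only if it has no separating cycle of
length at most five, all faces inside any non-facial $6$-cycle are $4$-faces, and one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $S(G)=\emptyset$.
\item[\textup{(b)}] $S(G)=\{6\}$, and the $6$-face meets $C$ in a path with at least one edge.
\item[\textup{(c)}] $S(G)=\{5,5\}$, and each $5$-face meets $C$ in a path with at least two edges.
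\item[\textup{(d)}] $S(G)=\{5,5\}$, and $C$ and the two $5$-faces have clockwise labellings $C=c_1c_2\ldots c_8$, $f_1=c_1v_1zv_2v_3$ and $f_2=zw_1c_5w_2w_3$.
Labels on different cycles may denote the same vertex.
\end{itemize}
\end{theorem}

The proof in~\cite{dl} obtains the possible values of $S(G)$ from the theorems of Thomassen and of Gimbel and Thomassen, together with a
refinement lemma from the work of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt4} on face lengths in critical graphs on surfaces.
It then converts minimum cuts of a network into paths in $G$, and analyzes the ways in which two such paths can meet.
Choi et al.~\cite{choi} took the same method to length $9$ with the help of a computer.

We simplify both halves. The three quoted results are replaced by one inequality, which has a direct inductive proof (Theorem~\ref{thm-excess}).
Cuts are kept as sets of faces and never converted into paths, so that a single uncrossing replaces the analysis of how the paths meet.

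Several ingredients are borrowed. Lemma~\ref{lem-hall} is the flow criterion of~\cite{dl}, which is based on Tutte's duality~\cite{tutte};
we prove it in the manner of Hakimi's orientation theorem~\cite{hakimi}. The non-extendable colorings in Section~\ref{sec-main} are also those of~\cite{dl},
and our uncrossing is a version for sets of a summation made there for crossing paths.
The inequality of Theorem~\ref{thm-excess} is known, as it follows from the three quoted results.
Collapsing a $4$-face and lifting a critical subgraph back is the strategy of~\cite{dkt4}, and our bookkeeping for it resembles the potential method of
Kostochka and Yancey~\cite{ky}. For longer faces we use Thomassen's approach~\cite{thomassen}, with the reductions of Dvo\v{r}\'ak, Kawarabayashi and Thomas~\cite{dkawt}.

Section~\ref{sec-orient} gives the extension criterion, and Section~\ref{sec-faces} bounds the face lengths.
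Section~\ref{sec-short} applies this bound to short cycles and to quadrangulations. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}.

\section{Colorings and orientations}\label{sec-orient}

Let $G$ be a connected plane graph with outer cycle $C$. We always traverse $C$ and the internal faces clockwise.
Given a coloring $\varphi$, an edge traversed from $u$ to $v$ is \emph{positive} if $\varphi(v)=\varphi(u)+1$, and \emph{negative} otherwise.
For a walk $W$, let $\omega(W)$ be the number of its positive edges minus the number of its negative edges.
If $W$ is closed, then $\omega(W)$ is divisible by $3$ and has the parity of $|W|$. Thus $\omega$ is $0$ on a $4$-face and $\pm3$ on a $5$-face.
The internal faces traverse each internal edge once in each direction, and so
\begin{equation}\label{eq-sum}
\omega(C)=\sum_{f\text{ internal}}\omega(f).
\end{equation}
Any choice of signs on the edges of $C$ with sum divisible by $3$ comes from a coloring of $C$.

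Fix a coloring $\psi$ of $C$. A \emph{layout for $\psi$} assigns to each internal face $f$ a multiple $q(f)$ of $3$ with
$|q(f)|\le|f|$ and $q(f)\equiv|f|\pmod 2$, so that the values sum to $\omega(C)$.
For a set $X$ of faces, let $d(X)$ be the number of edges with exactly one side in $X$.
If $X$ consists of internal faces, let $q(X)=\sum_{f\in X}q(f)$, let $c(X)$ be the number of edges of $C$ incident with faces of $X$,
and let $p(X)$ be the number of positive edges among them.

\begin{lemma}\label{lem-hall}
Let $G$ be a $2$-connected plane graph with outer cycle $C$, and let $q$ be a layout for a coloring $\psi$ of $C$.
If $\psi$ does not extend to $G$, then some set $X$ of internal faces satisfies
$$d(X)+q(X)\le 2p(X)-2.$$
\end{lemma}
\begin{proof}
Let $E$ consist of the internal edges and the positive edges of $C$. We try to assign each edge of $E$ to an incident internal face
so that each $f$ receives $(|f|+q(f))/2$ edges. These numbers sum to $|E|$.

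Suppose that this is possible. Direct each edge of $E$ clockwise around the face that receives it, and direct the negative edges of $C$ counterclockwise.
Around each internal face $f$, the clockwise edges outnumber the others by $q(f)$. Summing over the faces inside a cycle,
we see that the corresponding difference is divisible by $3$ for every cycle. Hence some map $V(G)\to\mathbb Z_3$ increases by $1$ along every directed edge.
After adding a constant, it is a coloring that extends $\psi$, a contradiction.

By Hall's theorem, there is therefore a set $X$ of internal faces that should receive fewer edges than can be assigned only to faces of $X$. That is,
$$\frac12\Bigl(\sum_{f\in X}|f|+q(X)\Bigr)\le\frac12\Bigl(\sum_{f\in X}|f|-d(X)\Bigr)+p(X)-1.\qedhere$$
\end{proof}

\section{Face lengths in critical graphs}\label{sec-faces}

Let $G$ be a $2$-connected triangle-free plane graph with an outer cycle of length $k$, with $n$ internal vertices and with $m$ internal edges.
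By Euler's formula it has $m-n+1$ internal faces, and their lengths sum to $2m+k$. Its \emph{excess} is the nonnegative integer
\begin{equation}\label{eq-excess}
\sigma(G)=\sum_{f\text{ internal}}(|f|-4)=k-4+4n-2m.
\end{equation}

\begin{theorem}\label{thm-excess}
Let $G$ be a triangle-free plane graph with an outer cycle $C$ of length $k\le 8$. If $G$ is $C$-critical, then $G$ is $2$-connected and $\sigma(G)\le k-6$.
\end{theorem}
\begin{proof}
Take a counterexample $G$ with the fewest edges, and a coloring $\psi$ of $C$ that does not extend to $G$.
Whenever we identify vertices below, we also merge parallel edges.

If $G$ is not $2$-connected, then some block $B\not\supseteq C$ shares at most one vertex with the rest of $G$.
The other vertices of $B$ have degree at least three, so $B$ is $2$-connected and, by Euler's formula, has a face of length at most five.
Make it the outer face of $B$. By minimality, no subgraph of $B$ is critical with respect to this face, and so $B$ has a coloring.
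By permuting colors, every coloring of the rest of $G$ extends to $B$, contrary to criticality.

Hence $G$ is $2$-connected and $\sigma(G)>k-6$. Lemma~\ref{lem-basic} and minimality give the following.
\claim{cl-cycle}{Every non-facial cycle $K$ of length at most $8$ satisfies $\sigma(G_K)\le|K|-6$. In particular, $|K|\ge6$.}
Call a face of a subgraph of $G$ \emph{filled} if it is not a face of $G$.
\claim{cl-gap}{If $C\subsetneq H\subseteq G$, and $H$ is $2$-connected and has $t$ filled faces, then $\sigma(H)>k-6+2t$.}
Suppose not. Each filled face contributes at least $2$ to $\sigma(H)$ by \eqref{cl-cycle}. Hence each contributes at most $k-4$, and so has length at most $8$.
By \eqref{cl-cycle} again, restoring the interior of a filled face lowers the excess by at least $2$. Thus $\sigma(G)\le\sigma(H)-2t\le k-6$, a contradiction.

Adding a chord to $C$ gives excess $k-6$. Adding an internal vertex with two edges to $C$ gives excess $k-4$, and a face that contains a third edge at this vertex is filled.
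Both contradict \eqref{cl-gap}, so
\claim{cl-chord}{$C$ has no chord, and no internal vertex has two neighbors in $C$.}
In particular, every internal face has an internal vertex. The main step is the next claim.
\claim{cl-four}{No internal face has length four.}
Let $Q=v_1v_2v_3v_4$ be such a face, with $v_3$ internal. Identify $v_1$ with $v_3$ across $Q$ to obtain a plane graph $G'$ with outer cycle $C$.
A triangle in $G'$ would come from a path of length three between $v_1$ and $v_3$. The outer cycle of the union of this path and $Q$ would be a $5$-cycle
through $v_3$ with $v_2$ or $v_4$ inside, contrary to \eqref{cl-cycle}. So $G'$ is triangle-free. As $\psi$ does not extend to $G'$, this graph has a $C$-critical subgraph $H'$.
By minimality, $H'$ is $2$-connected and $\sigma(H')\le k-6$.

For each edge of $H'$ choose one corresponding edge of $G$, so that the chosen edges form a graph $H_0\supseteq C$. This graph contains both $v_1$ and $v_3$,
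since otherwise it is a copy of $H'$ and violates \eqref{cl-gap}. Thus each of $v_1$ and $v_3$ has a neighbor in $H_0$, and
$H=H_0\cup Q$ is $2$-connected because $H'$ is.

Suppose that exactly $j$ of the vertices $v_2$ and $v_4$ are missing from $H_0$. For $i\in\{2,4\}$, at most one of the edges $v_1v_i$ and $v_3v_i$ lies in $H_0$.
So $H$ has $1+j$ more vertices and at least $2+j$ more edges than $H'$, and \eqref{eq-excess} gives $\sigma(H)\le k-6+2j$.
Each of the $j$ vertices is internal and has degree two in $H$, so the face of $H$ other than $Q$ at this vertex is filled. If $j=2$, these two faces are distinct,
as otherwise $H=Q$. Hence $H$ has at least $j$ filled faces. This contradicts \eqref{cl-gap} and proves \eqref{cl-four}.

\medskip
By \eqref{cl-cycle} and \eqref{cl-four}, $G$ has no $4$-cycle other than $C$. Thomassen's theorem on girth five, which~\cite{dl} takes as known, would now
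finish the proof (after subdividing an edge of $C$ if $k=4$), and a reader who accepts it may go on to Section~\ref{sec-short}. For completeness, we finish directly.

\claim{cl-few}{A graph that satisfies the hypotheses of the theorem and has fewer edges than $G$ has at most as many internal vertices as internal $4$-faces.}
Indeed, by minimality and \eqref{eq-excess} it has $m\ge2n+1$, and so at least $n+2$ internal faces. At most two of them are longer than four.

If $K$ is a non-facial cycle of length at most $8$, then $G_K$ has no internal $4$-face. So it has no internal vertex, and $|K|\ge\sigma(G_K)+6\ge8$.
Also, two edges at a vertex of degree at least three lie on at most one common face. We obtain the following.
\claim{cl-seven}{No cycle of length at most $8$ other than $C$ has a vertex inside. Every cycle of length at most $7$ is facial,
and two edges at an internal vertex lie together on at most one such cycle.}
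\claim{cl-path}{If a path $P$ of length $3$ or $4$ meets $C$ exactly in its ends, then their distance in $C$ is less than $|P|$.}
Otherwise, both cycles formed by $P$ and an arc of $C$ have length at most $8$, so all internal vertices lie on $P$. The second vertex of $P$ then has only one internal neighbor,
and only one neighbor in $C$ by \eqref{cl-chord}. This contradicts Lemma~\ref{lem-basic}.

\claim{cl-five}{All internal faces have length five.}
Suppose that an internal face $f$ is longer. By \eqref{cl-chord}, it contains a path $u_1u_2u_3$ with $u_1$ and $u_2$ internal. Identify $u_1$ with $u_3$ across $f$ to obtain $G'$.
A path of length three or four from $u_1$ to $u_3$ avoids $u_2$, since $u_2$ is on no cycle of length at most four. By \eqref{cl-seven}, it forms the boundary of $f$ with $u_1u_2u_3$.
Thus $G'$ is triangle-free and has at most one $4$-cycle other than $C$. As $\psi$ does not extend to $G'$, this graph has a $C$-critical subgraph, with at most one internal vertex by \eqref{cl-few}.
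By \eqref{cl-chord}, no internal vertex of $G'$ has three neighbors in $C$, so $C$ has a chord in $G'$. Hence $u_3\in V(C)$, and $u_1$ has a neighbor $y\in V(C)$ whose distance from $u_3$ in $C$ is at least three.
The path $u_3u_2u_1y$ contradicts \eqref{cl-path}.

\claim{cl-penta}{Some face disjoint from $C$ has at least four vertices of degree three.}
Suppose not. Let each internal vertex $v$ give $1/\deg v$ to each incident face. A face disjoint from $C$ receives at most $3\cdot\frac13+2\cdot\frac14=\frac32$.
By \eqref{cl-chord}, any other internal face meets $C$ in a path of length $\ell\le2$, and it receives at most $(4-\ell)/3$.
So an internal face with $\ell$ edges in $C$ receives at most $(3-\ell)/2$, plus $\frac16$ if $\ell=2$. At most four faces have $\ell=2$.
If $F$ is the number of internal faces, it follows that $n\le\frac12(3F-k)+\frac23$. But $F=m-n+1$ and $5F=2m+k$ give $n=\frac12(3F-k)+1$, a contradiction.

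\medskip
Let $f=v_1v_2v_3v_4v_5$ be a face as in \eqref{cl-penta}, where $v_1,\ldots,v_4$ have degree three, and let $x_1,\ldots,x_4$ be their neighbors outside $f$.
These are distinct, since $G$ has no cycle of length at most four other than $C$.
If both $x_1$ and $x_4$ were in $C$, then by \eqref{cl-path} the path $x_1v_1v_5v_4x_4$ would lie on a cycle of length at most $7$, contrary to \eqref{cl-seven}.
By symmetry, assume that $x_4$ is internal.

Let $G_0=G-\{v_1,v_2,v_3,v_4\}$. Obtain $G'$ from $G_0$ by identifying $x_2$ with $v_5$ and $x_3$ with $x_4$, along the disjoint paths $x_2v_2v_1v_5$ and $x_3v_3v_4x_4$.
Every coloring of $G'$ yields a coloring of $G$: color $v_1$, $v_2$, $v_3$, $v_4$ in this order, giving $v_3$ the color of $x_2$ and $v_5$ unless $x_3$ has this color.
In both cases, $v_4$ sees at most two colors. So $\psi$ does not extend to $G'$.

Consider a path in $G_0$ that has length at most four and joins two identified vertices, or has length at most three and joins $\{x_2,v_5\}$ to $\{x_3,x_4\}$.
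It can be closed through the deleted vertices to a cycle of length at most $7$. By \eqref{cl-seven}, this cycle is facial and does not contain two consecutive edges of $f$.
So it bounds the $5$-face that shares $v_3v_4$, $v_2v_3$ or $v_4v_5$ with $f$. This leaves only three paths: one of length two from $x_3$ to $x_4$, one of length two from $x_2$ to $x_3$,
and one of length three from $v_5$ to $x_4$. A new cycle of length three or four in $G'$ would come from one path of this length between identified vertices, or from two paths
of total length at most four between $\{x_2,v_5\}$ and $\{x_3,x_4\}$. Hence $G'$ has no loop, and no cycle of length at most four other than $C$.

By \eqref{cl-few}, a $C$-critical subgraph of $G'$ has no internal vertex. So $C$ has a chord in $G'$, and its ends are at distance four in $C$.
The chord comes from a path $x_2v_2v_1v_5y$ or $x_3v_3v_4x_4y$ of $G$ with both ends in $C$. This contradicts \eqref{cl-path}.
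\end{proof}

\section{Short cycles and quadrangulations}\label{sec-short}

Let $X$ be a nonempty set of internal faces of a connected triangle-free plane graph. The edges counted by $d(X)$ form a nonempty subgraph with even degrees,
which is an edge-disjoint union of cycles of length at least four. Therefore,
\claim{cl-bound}{if $d(X)\le7$, then $X$ is the set of faces inside a cycle of length $d(X)$.}

\begin{lemma}\label{lem-sets}
Let $G$ be a $C$-critical triangle-free plane graph with an outer cycle $C$ of length $8$.
\begin{itemize}
\item[\textup{(i)}] Every set $X$ of at least two internal faces satisfies $d(X)\ge6+\sum_{f\in X}(|f|-4)$.
\item[\textup{(ii)}] Two faces of length at least five, one of which may be the outer face, are disjoint or meet in a path (possibly a single vertex).
\end{itemize}
\end{lemma}
\begin{proof}
If $d(X)\ge8$, then (i) holds because $\sigma(G)\le2$. Otherwise, apply Lemma~\ref{lem-basic} and Theorem~\ref{thm-excess} to the cycle given by \eqref{cl-bound}.

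For (ii), suppose that two such faces $f$ and $g$ have a disconnected intersection, where $f$ is internal.
The graph $f\cup g$ then has at least two faces besides $f$ and $g$. Choose a bounded one, and let $R$ be the set of faces of $G$ in it.
Every edge counted by $d(R)$ separates $R$ from $f$ or from $g$, and so
$$d(R\cup\{f\})+d(R\cup\{g\})=|f|+|g|\le|f|+8.$$
By (i), the first term is at least $|f|+2$. The second is at least $7$, by (i) applied to $R\cup\{g\}$ if $g$ is internal, and to its complement otherwise.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-quad}
Let $G$ be a connected triangle-free plane graph with an outer cycle $C$ of length $8$. If $S(G)=\emptyset$ and $G$ has no separating $4$-cycle, then $G$ is $C$-critical.
\end{lemma}
\begin{proof}
By \eqref{eq-sum}, every coloring of $G$ has $\omega(C)=0$. So it suffices to find, for each internal edge $e$, a coloring of $G-e$ with $\omega(C)\ne0$.
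By \eqref{cl-bound}, the two faces at $e$ form the interior of a cycle $K$. It is not a $4$-cycle, so it is a $6$-cycle that bounds a face of $G-e$.
Redraw $G-e$ with this face as the outer one, and color $K$ by $0,1,2,0,1,2$.

If this coloring does not extend, then $G-e$ has a $K$-critical subgraph. By Theorem~\ref{thm-excess}, all its internal faces are bounded by $4$-cycles.
One of these faces contains the original outer face. In the original drawing its boundary is a $4$-cycle with $e$ inside, which is impossible.
So the coloring extends to $G-e$, and \eqref{eq-sum} gives $\omega(C)=\omega(K)=\pm6$.
\end{proof}

\section{Critical graphs with an outer $8$-cycle}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G$ be $C$-critical. The two conditions on short cycles follow from Lemma~\ref{lem-basic} and Theorem~\ref{thm-excess}.
Moreover, $G$ is $2$-connected, and $\sigma(G)$ is even and at most $2$. So either (a) holds, or $S(G)$ is $\{6\}$ or $\{5,5\}$.
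Assume the latter, and call the internal faces of length at least five \emph{long}.

Let $\psi$ be a coloring of $C$ that does not extend, and let $C$ have $r$ positive edges. Since $\omega(C)=2r-8$, we have $r\in\{1,4,7\}$.
Replacing $\psi$ by $-\psi$ if necessary, assume that $r\le4$. There is a layout for $\psi$: it is $0$ on the $4$-faces, and $2r-8$ on a $6$-face;
on two $5$-faces its values are $-3,-3$ if $r=1$, and $-3,3$ in either order if $r=4$. For any such layout $q$, Lemma~\ref{lem-hall} gives a set $X$ with
\begin{equation}\label{eq-viol}
d(X)+q(X)\le2p(X)-2.
\end{equation}

If $X$ contains all long faces, then $q(X)=2r-8$, and so $d(X)\le6-2(r-p(X))$. If it contains none, then $q(X)=0$, and the set $Y$ of the remaining internal faces has
$$d(Y)=d(X)+8-2c(X)\le6-2(c(X)-p(X)).$$
In both cases a set with $d\le6$ contains all long faces. By Lemma~\ref{lem-sets}(i), it consists of a single $6$-face $f$, and so equality holds.
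Thus $p(X)=r\ge1$ in the first case, and $c(X)=p(X)\le4$ in the second. Either way $f$ contains an edge of $C$, and (b) holds by Lemma~\ref{lem-sets}(ii).

We may therefore assume that $G$ has two $5$-faces $f_1$ and $f_2$, and that for every layout the set $X$ contains exactly one of them. By Lemma~\ref{lem-sets}(i), a set of internal faces containing $f_i$ has $d\ge5$,
with equality only for $\{f_i\}$. Hence \eqref{eq-viol} forces $q(X)=-3$ and $r=4$. The two layouts now give sets $X_1$ and $X_2$ such that $X_i$ contains $f_i$ but not $f_{3-i}$, and
\begin{equation}\label{eq-two}
d(X_i)\le2p(X_i)+1.
\end{equation}
Let $U=X_1\cap X_2$, let $D$ be the set of internal faces in neither $X_1$ nor $X_2$, and let $b$ be the number of edges between a face of $U$ and a face of $D$.
Counting the contribution of each edge, and using $p(X_1)+p(X_2)=4-p(D)+p(U)$, we get
\begin{align*}
10&\le d(X_1\setminus X_2)+d(X_2\setminus X_1)\\
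&=d(X_1)+d(X_2)-2c(U)-2b\\
&\le10-2p(D)-2\bigl(c(U)-p(U)\bigr)-2b.
\end{align*}
So equality holds throughout, and also in \eqref{eq-two}. Consequently,
\claim{cl-ud}{$X_i=U\cup\{f_i\}$, and $U$ and $D$ partition the $4$-faces. No edge lies between $U$ and $D$.
The edges of $C$ incident with $U$ are positive, and those incident with $D$ are negative.}
Let $f_i$ contain $p_i$ positive edges of $C$, and let it share $a_i$ edges with faces of $U$. Equality in \eqref{eq-two} reads $d(U)+5-2a_i=2p(U)+2p_i+1$. Therefore,
\begin{equation}\label{eq-bal}
p_1+a_1=p_2+a_2,\qquad\text{and also}\qquad p_1+c(U)+p_2=4.
\end{equation}
If $U=\emptyset$, then $p_1=p_2=2$. If $D=\emptyset$, then the edges of $f_i$ not counted by $p_i+a_i$ are its negative edges in $C$ and the edges of $f_1\cap f_2$.
So $f_1$ and $f_2$ contain equally many negative edges of $C$, namely two each. In both cases (c) holds by Lemma~\ref{lem-sets}(ii).

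Suppose that $U$ and $D$ are both nonempty, and let $H=C\cup f_1\cup f_2$. By \eqref{cl-ud}, no face of $H$ contains faces of both $U$ and $D$, so $H$ has at least four internal faces.
By Lemma~\ref{lem-sets}(ii), the graph $C\cup f_1$ has two internal faces, and it meets $f_2$ in at most two paths, $f_2\cap C$ and $f_2\cap f_1$.
Adding $f_2$ thus creates at most two new faces, and it creates two only if these paths are nonempty and disjoint. Together with symmetry, this shows that
the three cycles meet pairwise but have no common vertex. Moreover, $H$ has exactly two internal faces besides $f_1$ and $f_2$, one containing $U$ and the other $D$.

Fix a vertex $z$ of $f_1\cap f_2$. For vertices $y_1$ of $f_1\cap C$ and $y_2$ of $f_2\cap C$, cut the disk bounded by $C$ along a curve from $y_1$ through $f_1$ to $z$, and on through $f_2$ to $y_2$.
Each side contains one of the two arcs of $C$ between the paths $f_1\cap C$ and $f_2\cap C$. So one side contains $U$ and the other contains $D$.
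Choose $y_i$ so that exactly $p_i$ edges of $f_i\cap C$ lie on the side of $U$. By \eqref{eq-bal}, the vertices $y_1$ and $y_2$ are then opposite on $C$.

On the side of $U$, the path in $f_i$ from $y_i$ to $z$ has length $p_i+a_i+s$, where $s$ is the number of edges of $f_1\cap f_2$ on that side.
By \eqref{eq-bal} these two paths have the same length, and hence so do the two paths on the other side. If the two paths on one side were single edges,
they would form with the opposite half of $C$ a $6$-cycle with $f_1$ and $f_2$ inside, which is excluded. So on one of the sides both paths have length two.
Label the half of $C$ on that side $c_1c_2c_3c_4c_5$ clockwise, and exchange the names of the $5$-faces if necessary so that $c_1=y_1$. This is (d).

\medskip
Conversely, let $G$ satisfy the conditions of the theorem. Case (a) is Lemma~\ref{lem-quad}. In the other cases, we first find a coloring of $C$ that does not extend.

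In case (b), make one edge of $C$ on the $6$-face $f$ negative, and the other seven positive. An extension would have $\omega(f)=6$ by \eqref{eq-sum}, although $f$ has a negative edge.

In cases (c) and (d), we make four edges of $C$ positive and four negative, so that in any extension each $5$-face has at least two positive edges.
Then $\omega(f_1)=\omega(f_2)=3$ while $\omega(C)=0$, contrary to \eqref{eq-sum}. In case (c), make two edges of $C$ on each $5$-face positive.
In case (d), make the edges of $c_1c_2c_3c_4c_5$ positive. Draw a closed curve from $c_1$ through $f_1$ to $z$, through $f_2$ to $c_5$, and through the outer face back to $c_1$.
As the labellings are clockwise, the paths $c_1v_1z$, $zw_1c_5$ and $c_1c_2c_3c_4c_5$ lie on the same side of this curve. All faces contained in that side are $4$-faces.
Summing $\omega$ over them gives
$$\omega(c_1v_1z)+\omega(zw_1c_5)=\omega(c_1c_2c_3c_4c_5)=4.$$
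So both edges of $c_1v_1z$ and both edges of $zw_1c_5$ are positive, as required.

It follows that $G$ has a $C$-critical subgraph $H$. By Theorem~\ref{thm-excess}, the internal faces of $H$ are bounded by cycles of length at most six, and if one has length six, then all the others have length four.
Those of length at most five are faces of $G$. If $H\ne G$, then $H$ has a $6$-face that is not a face of $G$, and this face contains only $4$-faces of $G$.
That would give $S(G)=\emptyset$. Hence $G=H$, and $G$ is $C$-critical.
\end{proof}

\end{document}
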